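\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zodd}{\Z_{\mathrm{odd}}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
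\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mat}{\mathfrak{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sq}{\mathsf{s}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Light bullets and fibre solitons for Maxwell equations]
{Light bullets and fibre solitons as exact solutions of cubic nonlinear Maxwell equations with retarded material laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q61, 35C08; Secondary: 35B10, 35B60, 78A60}
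\keywords{Maxwell equations, Kerr nonlinearity, retardation, travelling breather, finite energy, light bullet, optical soliton}

\begin{abstract}
We construct travelling breathers of finite energy for Maxwell's equations on $\R^3$ with cubic polarization. They are time-periodic in a moving frame and decay exponentially in all three space directions. The material law is causal and may contain an instantaneous Kerr term, a Raman term and general retarded terms. Neither evenness of the kernels nor a variational structure is needed. The breathers balance weak absorption against gain and exist for open sets of materials. In homogeneous media they are light bullets, and the materials carrying them accumulate at every focusing Sellmeier--Kerr medium with anomalous dispersion. In a Kerr fibre with a guided TE-mode an arbitrarily small linear retardation suffices, whatever the signs of dispersion and nonlinearity. Conversely, we prove that a step-index fibre in transparent surroundings has no exponentially localized travelling breather of any amplitude or polarization.
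\end{abstract}

\maketitle

\section{Introduction}

This paper is about pulses of light which are localized in all three space directions, travel for all time without spreading, and solve Maxwell's equations
\begin{align}\label{eq:maxwell}
\nabla\cdot\bfD=0,\qquad \nabla\times\bfE=-\bfB_t,\qquad
\nabla\cdot\bfB=0,\qquad \nabla\times\bfH=\bfD_t
\end{align}
on $\R^3\times\R$ exactly. We write $\bfx=(x,y,z)$, denote convolution in time by $\ast$, and choose units with $\epsilon_0=\mu_0=1$. The material law is
\begin{align}\label{eq:material}
\bfB=\bfH,\qquad \bfD=(1+g(\bfx))\bfE+\chi(\bfx,\cdot)\ast\bfE+h(\bfx)N(\bfE)
\end{align}
with the cubic term
\begin{align}\label{eq:N}
N(\bfE)=\kappa|\bfE|^2\bfE+(\nu_R\ast|\bfE|^2)\bfE
+\int_{[0,\infty)^3}\langle\bfE(t-\tau_1),\bfE(t-\tau_2)\rangle\bfE(t-\tau_3)\der\nu(\tau).
\end{align}
All kernels are real, causal and exponentially decaying. The first summand in \eqref{eq:N} is the instantaneous Kerr effect, which makes the system quasilinear. Together with the second, the Raman effect, it forms the standard model of fibre optics \cite{Agrawal}. The third summand contains the laws $\nu_1\ast(|\bfE|^2\bfE)$ and $|\nu_1\ast\bfE|^2\,\nu_1\ast\bfE$ of Ohrem and Reichel \cite{OR25}. We look for the following solutions.

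\begin{definition}\label{def:breather}
A \emph{breather of finite energy} with speed $c\neq0$ and period $T$ is a real distributional solution of \eqref{eq:maxwell}, \eqref{eq:material} with bounded $\bfE$, such that each of the four fields $\bfF$ lies in $L^2(\R^3\times(0,T))$ and $t\mapsto\bfF(\bfx+ct\bfe_3,t)$ is $T$-periodic with mean zero. It is \emph{exponentially localized} if in addition $\ee^{\gamma'|\bfx-ct\bfe_3|}\bfF\in L^2(\R^3\times(0,T))$ for some $\gamma'>0$.
\end{definition}

Nonlinear optics predicts such solutions from envelope equations. In a fibre they are the optical solitons of Hasegawa and Tappert \cite{HT}, and in a homogeneous medium they are the light bullets of Silberberg \cite{Silberberg}. Whether they exist for Maxwell's equations is a different question, because the pulse is in resonance with radiating waves. For scalar wave equations such resonances generally destroy breathers \cite{SK}, and one obtains pulses with small tails on long finite intervals \cite{GS,DPS}. For the quasilinear Maxwell system, envelope approximations have been justified on long finite time intervals \cite{DST}.

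Most of the literature on exact solutions concerns monochromatic fields, for which the higher harmonics are dropped or averaged out of the material law, see for instance \cite{Stuart,BDPR,MR}. Polychromatic travelling waves were found in \cite{KR,BIR} for coefficients containing Dirac measures, and in \cite{OR24} for bounded coefficients and a defocusing core. For retarded nonlinearities, Ohrem and Reichel \cite{OR25} and Ohrem \cite{Ohrem} obtained them by variational methods, assuming that the periodized kernels are even. These polychromatic waves are periodic in the direction of propagation, so their energy is infinite. Waves with complex frequencies are studied in \cite{DHH}, and blow-up for active retarded laws in \cite{He}.

The closest predecessor of our existence result is the work of Schneider and Uecker \cite{SU}. They constructed exact, and even stable, modulating pulses for a dissipative retarded Maxwell model in one space dimension, and discussed extensions to fibres. From them we take the idea that gain and loss can turn a Ginzburg--Landau pulse into an exact solution. Here we have to cope with continuous transverse spectrum, with the vector character of the field, and with the loss of derivatives caused by the Kerr term. We know of no earlier construction of a travelling breather of finite energy for \eqref{eq:maxwell}--\eqref{eq:N} on $\R^3$.

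\subsection{Examples}
We first state two consequences of Theorem~\ref{thm:main}. The norm on materials and the transform $\hat\chi$ are defined in Section~\ref{sec:notation}. The first example needs no waveguide. It starts from the Sellmeier formula, the usual lossless description of glass.

\begin{theorem}\label{thm:bullet}
Let $\epsilon_S(\omega)=1+\sum_{j=1}^Jf_j/(\omega_j^2-\omega^2)$ with $f_j,\omega_j>0$, and let $k(\omega)=\omega\sqrt{\epsilon_S(\omega)}$. Assume that $\omega_0>0$ is not a pole, that $\epsilon_S(\omega_0)>0$, and that $k''(\omega_0)<0$. Then there is a sequence of homogeneous materials
\begin{align*}
\bfD=\bfE+\chi_n\ast\bfE+|\bfE|^2\bfE-\beta_n\int_0^\infty\ee^{-\tau}(|\bfE|^2\bfE)(t-\tau)\der\tau
\end{align*}
with $\beta_n\to0$ and $1+\hat\chi_n\to\epsilon_S$ locally uniformly on $\R$ away from the poles, each of which has a nonzero exponentially localized breather. So does every homogeneous material sufficiently close to one of them.

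The $\chi_n$ can be chosen absorbing, i.e.\ $\Im\hat\chi_n(\omega)>0$ for $\omega>0$. If $k'(\omega_0)>2k(\omega_0)/\omega_0$, one can instead choose $\beta_n=0$, so that the nonlinearity is exactly the Kerr law.
\end{theorem}

In the second example $r=\sqrt{x^2+y^2}$ and $\cB=-\partial_r^2-\frac1r\partial_r+\frac1{r^2}$.

\begin{theorem}\label{thm:fibre}
Let $g(r)\ge0$ and $h(r)$ be bounded and measurable, with $g=g_\infty$ constant for $r>r_0$. Assume that there is a guided TE-mode, i.e.\ a real eigenfunction $\psi$ with
\begin{align*}
\cB\psi+k_0^2\psi=\omega_0^2(1+g)\psi,\qquad k_0>\omega_0\sqrt{1+g_\infty}>0,
\end{align*}
and that $\int_0^\infty h\psi^4r\der r\neq0$. Then there are arbitrarily small kernels $\chi(r,\tau)$ such that the material $\bfD=(1+g)\bfE+\chi\ast\bfE+h|\bfE|^2\bfE$ has a nonzero exponentially localized breather. So does every cylindrical material sufficiently close to it.
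\end{theorem}

Neither the sign of $h$ nor the sign of the dispersion is restricted. The kernel $\chi$ cannot be omitted in general, see Theorem~\ref{thm:non}.

\subsection{Main theorems}\label{sec:notation}

\subsubsection{Materials}
Let $\gamma>0$ be arbitrary. By $\cK^j$ we denote the space of real measures $\nu$ on $\R^j$ with support in $[0,\infty)^j$ for which $\nu'\coloneqq(\partial_1+\dots+\partial_j)\nu$ is again a measure and $\norm{\nu}\coloneqq\int\ee^{\gamma|\tau|}\der(|\nu|+|\nu'|)$ is finite. Thus $\cK^1$ consists of functions of bounded variation. A \emph{material} is a tuple $\mat=(g,\chi,h,\kappa,\nu_R,\nu)$ with measurable $g,\chi,h$, with $\inf(1+g)>0$, and with finite norm
\begin{align*}
\norm{\mat}=\norm g_\infty+\sup_\bfx\norm{\chi(\bfx,\cdot)}_{\cK^1}+\norm h_\infty+|\kappa|+\norm{\nu_R}_{\cK^1}+\norm\nu_{\cK^3}.
\end{align*}
We put $\hat\nu(\omega)=\int\ee^{\ii\omega\cdot\tau}\der\nu(\tau)$ and call $\epsilon(\bfx,\omega)=1+g(\bfx)+\hat\chi(\bfx,\omega)$ the permittivity. The whole of \eqref{eq:N} can be written as one integral like its last summand, with a measure that we call $\sn$.

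\subsubsection{Homogeneous and cylindrical geometry}
A material is \emph{homogeneous} if it does not depend on $\bfx$, and \emph{cylindrical} if it depends only on $r$. In the cylindrical geometry we set $d=1$, $\bfe=(-\frac yr,\frac xr,0)^\top$ and $Y^0=L^2((0,\infty);r\der r)$. Here $\cB\ge0$ is self-adjoint on $Y^0$ with form domain $Y^1=\{w: w,w',w/r\in Y^0\}$. In the homogeneous geometry we set $d=3$, $\bfe=\bfe_1$, $Y^0=Y^1=\C$ and $\cB=0$. For $\xi\in\R^d$ let
\begin{align*}
\cP(\xi,\omega)=\cB+|\xi|^2-\omega^2\epsilon(\cdot,\omega).
\end{align*}

\subsubsection{Modes and envelope coefficients}
We call $(k_0,\omega_0)\in(0,\infty)^2$ a \emph{simple mode} if $k_0^2$ is an isolated, algebraically simple eigenvalue of $\omega_0^2\epsilon(\cdot,\omega_0)-\cB$. This eigenvalue continues to an analytic function $q(\omega)$ near $\omega_0$. In the cylindrical geometry the operator is complex symmetric, so its eigenfunction can be normalized by $\int\psi^2r\der r=1$, and we write $[f]=\int f\psi^2r\der r$. In the homogeneous geometry $q=\omega^2\epsilon$, $\psi=1$ and $[f]=f$. If $q'(\omega_0)>0$ we define
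\begin{gather*}
c_0=\frac{2k_0}{q'(\omega_0)},\qquad \Omega_0=\omega_0-c_0k_0,\qquad a=1-\tfrac12c_0^2q''(\omega_0),\qquad b=b_1+b_2,\\
b_1=\omega_0^2[h|\psi|^2]\bigl(\hat\sn(-\omega_0,\omega_0,\omega_0)+\hat\sn(\omega_0,-\omega_0,\omega_0)\bigr),\quad
b_2=\omega_0^2[h|\psi|^2]\,\hat\sn(\omega_0,\omega_0,-\omega_0).
\end{gather*}
With $X=(X_\perp,Z)\in\R^d$, where $X_\perp$ is absent for $d=1$, the envelope equation is
\begin{align}\label{eq:cgl}
-\Delta_\perp A-a\,\partial_Z^2A+\mu A=b|A|^2A,\qquad\mu\in\C.
\end{align}

\begin{theorem}\label{thm:main}
There is a universal constant $\alpha^\star>0$ with the following property. Let $\mat_0$ be a homogeneous or cylindrical material such that:
\begin{enumerate}
\item[(A1)] There are $R,\gamma_0>0$ with $\omega\Im\epsilon(\bfx,\omega)\ge2\gamma_0$ for $|\omega|\ge R$.
\item[(A2)] There is a simple mode $(k_0,\omega_0)$ for which $q'(\omega_0)$ is real and positive, $\Im q''(\omega_0)>0$, and $\Omega_0\ne0$.
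\item[(A3)] In the homogeneous geometry, $\epsilon(0)\ne0$ and $\Im\epsilon(\omega)>0$ for $0<\omega\neq\omega_0$. Moreover $\Re a,\Re b>0$ and $|b_1|+|b_2|\le2|b|$. The numbers $\alpha=-\Im a/\Re a$ and $\beta=-\Im b/\Re b$ satisfy $|\alpha|+|\beta|\le\alpha^\star$ and one of
\begin{enumerate}
\item[(A3a)] $\beta\ge\alpha/3$,
\item[(A3b)] $\beta\le\alpha/5$ and $c_0k_0<\omega_0/2$.
\end{enumerate}
\item[(A4)] In the cylindrical geometry, $\cP(k,\omega)$ is boundedly invertible for all real $(k,\omega)\neq\pm(k_0,\omega_0)$ with $\omega-c_0k\in\Omega_0\Zodd$. Moreover $b/a\notin(-\infty,0]$, and the unique $\ell\in\R$ with $a(1+\ii\ell)(2+\ii\ell)/b>0$ satisfies $a(1+\ii\ell)^2\notin\R$.
\end{enumerate}
Let $\chi_1$ be a linear kernel of the same geometry with $\Im[\hat\chi_1(\cdot,\omega_0)]>0$, and let $s\ge8$ be an integer. Then there are a real $\delta\neq0$ and a decaying solution $A\ne0$ of \eqref{eq:cgl} such that, for all sufficiently small $\eta>0$, every material $\mat$ of the same geometry with
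\begin{align}\label{eq:ball}
\norm{\mat-\mat_0-\delta\eta^2(0,\chi_1,0,0,0,0)}\le\eta^3
\end{align}
has an exponentially localized breather. Uniformly on $\R^3\times\R$ it satisfies
\begin{align*}
\bfE(\bfx,t)=2\eta\Re\bigl(A(X)\psi\,\ee^{\ii(k_0z-\omega t)}\bigr)\bfe+o(\eta),\qquad c=c_0+o(\eta),\quad\omega=\omega_0+O(\eta^2),
\end{align*}
where $X=\eta(\bfx-ct\bfe_3)$ if $d=3$ and $X=\eta(z-ct)$ if $d=1$. All derivatives of the fields up to order $s$ with respect to $(\bfx,t)$ if $d=3$, and $(z,t)$ if $d=1$, lie in $L^2(\R^3\times(0,T))$.
\end{theorem}

\begin{remark}
Assumption (A2) describes a laser threshold: the absorption of the mode has a nondegenerate minimum of value zero at $\omega_0$. The kernel $\chi_1$ is the control parameter. Under (A3a) we shall find $\delta>0$, so that linear absorption is compensated by nonlinear gain. Under (A3b) we find $\delta<0$, and the gain is linear. Some gain is unavoidable once there is absorption, since \eqref{eq:maxwell} gives $\int_0^T\int_{\R^3}\bfE\cdot\bfD_t\der\bfx\der t=0$ for every sufficiently regular breather of finite energy. Our breathers have small amplitude, and we make no claim about their stability.
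\end{remark}

The second main theorem shows that for step-index fibres absorption cannot be dispensed with. It assumes neither smallness nor symmetry of the field.

\begin{theorem}\label{thm:non}
Let $\Sigma_1\Supset\dots\Supset\Sigma_n$ be bounded open convex subsets of $\R^2$ and $\Sigma_{n+1}=\emptyset$. Assume that $\bfD=\epsilon_{\mathrm{ext}}\bfE$ outside $\Sigma_1\times\R$ with a constant $\epsilon_{\mathrm{ext}}>0$. Assume that each layer $(\Sigma_j\setminus\overline{\Sigma_{j+1}})\times\R$ is filled with a homogeneous material whose permittivity has no zeros in $\Im\omega\ge0$. Consider a breather of finite energy such that, over one period, $\bfE\in W^{2,2}\cap W^{2,\infty}$ in each layer and $\ee^{\gamma'(z-ct)}\bfE\in L^2$ for some real $\gamma'\neq0$. Then all fields vanish identically.
\end{theorem}

\begin{remark}
The theorem covers a glass fibre in vacuum with Kerr and Raman nonlinearity, and the cylindrical examples of \cite{OR25} when $g\ge0$ and $h$ are compactly supported step functions. In these fibres the optical soliton is never an exact solution in the sense of Definition~\ref{def:breather}, even if exponential decay is required on one side of the pulse only. Graded-index fibres and solutions with nonzero mean in the moving frame are not covered.
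\end{remark}

\subsection{Outline of paper}
Section~\ref{sec:envelope} provides nondegenerate solutions of \eqref{eq:cgl}. In Section~\ref{sec:profile} we derive an equation for the profile of the breather and treat low and high time frequencies separately. The equation is solved in Section~\ref{sec:existence}, and Section~\ref{sec:decay} completes the proof of Theorem~\ref{thm:main}. The examples are verified in Section~\ref{sec:examples}, and Theorem~\ref{thm:non} is proved in Section~\ref{sec:non}.

\section{Envelope problem}\label{sec:envelope}

In Sections~\ref{sec:envelope}--\ref{sec:decay} the assumptions of Theorem~\ref{thm:main} are in force. Note that $\Im a<0$. For $d=1$ let $\cA^s=H^s(\R;\C)$. For $d=3$ there are two polarizations, and $\cA^s$ consists of those $(A_1,A_2)\in H^s(\R^3;\C^2)$ for which $A_1$ is even and $A_2$ is odd in each of $X_1,X_2$. A scalar function $A$ is identified with $(A,0)$. We regard $\cA^s$ as a real space. For $\lambda,\sigma\in\R$ and $K=(K_\perp,K_z)\in\R^d$ put
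\begin{align*}
p_{\lambda,\sigma}(K)=|K_\perp|^2+aK_z^2+\sigma K_z+\mu+\lambda,\qquad
\cN(A)=b_1|A|^2A+b_2(A\cdot A)\bar A,
\end{align*}
where the dot is bilinear. We use the same letter for a symbol and its Fourier multiplier, and write $\langle K\rangle=(1+|K|^2)^{1/2}$. The linearization of $p_{0,0}A=\cN(A)$ at a solution of \eqref{eq:cgl} is $\cL=p_{0,0}-\cN'(A)\colon\cA^2\to\cA^0$.

\begin{proposition}\label{prop:envelope}
There are $\mu\in\C\setminus\R$ and a smooth solution $A\neq0$ of \eqref{eq:cgl}, even in each variable and exponentially decaying with all derivatives, such that $|p_{0,0}(K)|\gtrsim\langle K\rangle^2$ and
\begin{align}\label{eq:onto}
\ran\cL+\R A+\R\,\ii\partial_ZA=\cA^0.
\end{align}
Under \textup{(A3a)} we have $\Im\mu<0$, and under \textup{(A3b)} we have $\Im\mu>0$.
\end{proposition}

For $d=3$ we continue the Schr\"odinger ground state, in the spirit of \cite{CDW,CDP}. For $d=1$ we use the explicit pulse of \cite{HS,PS} and prove \eqref{eq:onto} for every value of its chirp $\ell$.

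\begin{proof}
Any solution of \eqref{eq:cgl} with the stated decay satisfies
\begin{align*}
\cL(A+X\cdot\nabla A)=-2\mu A,\qquad \cL(\ii ZA)=-2\ii a\,\partial_ZA.
\end{align*}
If $\mu\notin\R$, then since $a\notin\R$ the left side of \eqref{eq:onto} equals $V\coloneqq\ran\cL+\C A+\C\partial_ZA$. So we have to show $V=\cA^0$.

\emph{Part 1: $d=3$.} After rescaling $Z$ and $A$ we have $a=1-\ii\alpha$ and $b=1-\ii\beta$ with $\alpha>0$. Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$. By \cite{Kwong,Weinstein}, the kernel of $L_-=-\Delta+1-Q^2$ is spanned by $Q$, the kernel of $L_+=-\Delta+1-3Q^2$ is spanned by the $\partial_jQ$, and $L_+$ has exactly one negative eigenvalue, which is simple and has a radial eigenfunction.

Put $\mu=1+\ii\mu'$ with real $\mu'$, and consider \eqref{eq:cgl} for $H^2$-functions that are even in all three variables. At $\alpha=\beta=\mu'=0$ and $A=Q$, the derivative with respect to $(A,\mu')$ is $(\phi,\mu')\mapsto L_+\Re\phi+\ii L_-\Im\phi+\ii\mu'Q$, which is onto. The implicit function theorem gives solutions with $(A,\mu')\to(Q,0)$ in $H^2\times\R$ as $(\alpha,\beta)\to0$. Since $\Re p_{0,0}=\langle K\rangle^2$, smoothness and exponential decay follow from the usual elliptic and Agmon estimates. We test \eqref{eq:cgl} with $\bar A$, take imaginary parts, and use the Pohozaev identities $\int(\partial_ZQ)^2=\int Q^2=\frac14\int Q^4$. This gives
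\begin{align*}
\mu'=(1+o(1))\alpha-(4+o(1))\beta,
\end{align*}
and hence the claimed signs if $\alpha^\star$ is small.

The operator $\cL$ acts on the two components separately. In the first component, $(\phi,\zeta_1,\zeta_2)\mapsto\cL\phi+\zeta_1A+\zeta_2\partial_ZA$ with $\zeta_j\in\C$ is onto for $\alpha=\beta=0$, because $\partial_1Q$ and $\partial_2Q$ are excluded by symmetry. Surjectivity persists for small $\alpha^\star$. In the second component $\cL\phi=p_{0,0}\phi-b_1|A|^2\phi-b_2A^2\bar\phi$. Here $\phi$ is odd in $X_1$, so that $3\int Q^2|\phi|^2\le\norm\phi_{H^1}^2$. With $|b_1|+|b_2|\le2|b|$ we get $\Re\langle\cL\phi,\phi\rangle\ge(\frac13-o(1))\norm\phi_{H^1}^2$, and the Lax--Milgram lemma gives surjectivity. The required smallness of $\alpha^\star$ does not depend on the material.

\emph{Part 2: $d=1$.} Let $\Lambda=(1+\ii\ell)(2+\ii\ell)$. Then
\begin{align*}
A=\sqrt{a\Lambda/b}\,(\cosh Z)^{-1-\ii\ell},\qquad\mu=a(1+\ii\ell)^2
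\end{align*}
solves \eqref{eq:cgl}, we have $\mu\notin\R$ by (A4), and $p_{0,0}=a(K^2+(1+\ii\ell)^2)$ has no real zeros. So $\cL$ is Fredholm and $V$ is closed. With $\st=\tanh Z$ and $\sq=1-\st^2$ one computes
\begin{align*}
\cL(Af)=-aA\,\cD f,\qquad\cD f\coloneqq f''-2(1+\ii\ell)\st f'+2\Lambda\sq\Re f.
\end{align*}
The real vector space $W=\{f:aAf\in V\}$ contains $\C+\C\st$. It also contains $\cD f$ whenever $f,f',f''$ grow at most polynomially. Modulo $\C+\C\st$ we have
\begin{align*}
\cD1&=2\Lambda\sq,&\cD(\ii\log\cosh Z)&\equiv\ii(3+2\ii\ell)\sq,\\
\cD(\ii\st)&=-2\ii(2+\ii\ell)\sq\st,&\cD\bigl((1+\ii\ell)\st\log\cosh Z\bigr)&\equiv(1+\ii\ell)(5+2\ii\ell)\sq\st.
\end{align*}
In each row the two coefficients are linearly independent over $\R$, since
\begin{align*}
\Re\bigl(\Lambda(3-2\ii\ell)\bigr)=6+3\ell^2,\qquad\Re\bigl((1+\ii\ell)(5+2\ii\ell)(2-\ii\ell)\bigr)=10+3\ell^2.
\end{align*}
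Hence $\C\sq+\C\sq\st\subseteq W$. For $j\ge2$ and $\zeta\in\C$,
\begin{align*}
\cD(\zeta\st^j)=j(j-1)\zeta\sq\st^{j-2}-\bigl(j(j+3+2\ii\ell)\zeta-2\Lambda\Re\zeta\bigr)\sq\st^j.
\end{align*}
The last bracket is a real-linear function of $\zeta$ with determinant
\begin{align*}
j(j-1)\bigl((j+3)(j+4)+6\ell^2\bigr)>0.
\end{align*}
By induction $\C\sq\st^j\subseteq W$ for all $j$. By the Weierstrass approximation theorem $V$ is dense, so $V=\cA^0$.
\end{proof}

\section{Profile problem}\label{sec:profile}

Fix $A$ and $\mu$ from Proposition~\ref{prop:envelope}. Put $q_1=\omega_0^2[\hat\chi_1(\cdot,\omega_0)]$ and define $\lambda_0,\delta\in\R$ by $\mu=-\lambda_0-\delta q_1$. Thus $\delta=-\Im\mu/\Im q_1\neq0$. With two small unknowns $\lambda,\sigma\in\R$ we set
\begin{align}\label{eq:parameters}
\omega=\omega_0+\eta^2\frac{\lambda_0-\lambda}{q'(\omega_0)},\qquad c=c_0-\eta\frac{\sigma}{q'(\omega_0)},\qquad\Omega=\omega-ck_0.
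\end{align}
We keep $(\lambda,\sigma)$ in a fixed neighbourhood of $0$ in which $|p_{\lambda,\sigma}|\gtrsim\langle K\rangle^2$. From now on $\epsilon,\cP,h,N$ belong to a material $\mat$ satisfying \eqref{eq:ball}, whereas $q,\psi,a,b_j$ belong to $\mat_0$. In this section and the next, constants and $o(1)$-terms as $\eta\to0$ are uniform in $\mat,\lambda,\sigma$. We may assume $R>2\omega_0$. Since $|\varpi\hat\chi(\varpi)|\le\norm\chi_{\cK^1}$ for every kernel $\chi$ and real $\varpi$, for small $\eta$ we have
\begin{align}\label{eq:damping}
\varpi\Im\epsilon(\bfx,\varpi)\ge\gamma_0\quad\text{for }|\varpi|\ge R.
\end{align}
In the homogeneous geometry we also have $|\epsilon|\gtrsim1$ on $\R$.

Let $\theta=k_0z-\omega t\in\T\coloneqq\R/2\pi\Z$ and let $X$ be as in Theorem~\ref{thm:main}. Our ansatz is
\begin{align*}
\bfE=\eta\,u(X,\theta)\in\R^3\quad(d=3),\qquad\bfE=\eta\,u(r,X,\theta)\,\bfe\quad(d=1),
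\end{align*}
where $u$ is real and $\pi$-antiperiodic in $\theta$. Such fields have the periodicity required in Definition~\ref{def:breather}, with $T=2\pi/|\Omega|$. For $d=1$ they are divergence-free and $N(\bfE)$ has the same form. For $d=3$ we also require $u(R_jX,\theta)=(-1)^jR_ju(X,\theta)$ for $j=1,2$, where $R_j$ reflects the $j$-th coordinate. All operators below preserve these symmetries. On such profiles we use the spaces
\begin{align*}
\cZ^j=H^j(\R^d\times\T;Y^0),\qquad\cX=\cZ^s\cap H^{s-1}(\R^d\times\T;Y^1),
\end{align*}
and we denote the norm of $\cZ^j$ by $\norm\cdot_j$. The same norms are applied to functions without symmetry.

For $d=1$ we have $|w(r)|^2\le\int(|w'|^2+r^{-2}|w|^2)r\der r$, so $Y^1$ is an algebra of bounded continuous functions that vanish at infinity. If $I,J$ are multi-indices for $(X,\theta)$ with $|I|,|J|\le s$ and $|I|+|J|\le s+1$, then one of them has length at most $s-4$. Sobolev's embedding therefore gives
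\begin{align}\label{eq:product}
\norm{\partial^If_1\,\partial^Jf_2}_0\lesssim\norm{f_1}_\cX\norm{f_2}_\cX.
\end{align}
In the same way the $\cX$-norm is an algebra norm and $\norm{f_1f_2}_{s-1}\lesssim\norm{f_1}_\cX\norm{f_2}_{s-1}$.

On profiles $\partial_t=-\omega\partial_\theta-\eta c\,\partial_Z$, and a time delay by $\tau$ is the translation of $(Z,\theta)$ by $(\eta c\tau,\omega\tau)$. Let $N_\eta(u)$ denote $hN(u)$ with these delays. Let $N_0(u)$ be the same expression for $\eta=0$, $\omega=\omega_0$ and the material $\mat_0$. Both come from uniformly bounded trilinear maps $\cX^3\to\cZ^s$, and
\begin{align}\label{eq:NN0}
\norm{N_\eta(u)-N_0(u)}_{s-1}\lesssim\eta\norm u_\cX^3.
\end{align}
We shall also use
\begin{align}\label{eq:dN}
\partial_tN(u)=S(u)\partial_tu+\tilde N(u),\qquad S(u)=\bigl(\kappa|u|^2+\nu_R\ast|u|^2\bigr)\mathrm{Id}+2\kappa\,uu^\top,
\end{align}
where $\tilde N$ is \eqref{eq:N} with $(0,\nu_R',\nu')$ in place of $(\kappa,\nu_R,\nu)$. The matrix $S(u)$ is symmetric, and $\tilde N$ loses no derivatives.

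The Fourier mode $\ee^{\ii K\cdot X+\ii m\theta}$ with $m\in\Zodd$ has physical wave vector $\xi\in\R^d$ and frequency $\varpi$ given by
\begin{align}\label{eq:lines}
\xi=(0,mk_0)+\eta K,\qquad\varpi=m\omega+\eta cK_z,\qquad\text{so that}\quad\varpi-c\xi_z=m\Omega.
\end{align}
The symbol of $\nabla\times\nabla\times$ is $\cC=\cB+\xi^2$ for $d=1$ and $\cC=|\xi|^2-\xi\xi^\top$ for $d=3$. Put
\begin{align*}
\cR=\cP(\xi,\varpi)^{-1}\cQ,\qquad\cQ=\varpi^2\quad(d=1),\qquad\cQ=\varpi^2-\epsilon(\varpi)^{-1}\xi\xi^\top\quad(d=3).
\end{align*}
Then $(\cC-\varpi^2\epsilon)\cR=\varpi^2$. Hence the second order equation
\begin{align}\label{eq:second}
\nabla\times\nabla\times\bfE+\partial_t^2\bfD=0
\end{align}
holds as soon as $u$ solves the profile problem
\begin{align}\label{eq:profile}
u=\eta^2\cR N_\eta(u).
\end{align}

\subsection{Low frequencies}
For $\phi\in\cA^s$ let $\iota\phi=2\Re(\phi\,\psi\,\ee^{\ii\theta})\in\cX$, where $\C^2=\C^2\times\{0\}$. For a profile $f$ with first Fourier coefficient $f_1$ in $\theta$, let $\jmath f=\omega_0^2\int f_1\psi\,r\der r$ if $d=1$, and let $\jmath f$ consist of the first two components of $\omega_0^2f_1$ if $d=3$. The definition of $b_1,b_2$ says that
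\begin{align}\label{eq:jN}
\jmath N_0(\iota\phi)=\cN(\phi).
\end{align}
We compare the Fourier multipliers
\begin{align*}
M=\eta^2\one_{|\varpi|\le R}\,\cR\qquad\text{and}\qquad M_0=\iota\,p_{\lambda,\sigma}^{-1}\,\jmath.
\end{align*}
Norms of symbols are operator norms from $Y^0$ to $Y^1$.

\begin{lemma}\label{lem:low}
For small $\eta$ and all $(m,K)$ with $|\varpi|\le R$ we have $\norm{\cP^{-1}}+\norm\cR\lesssim\eta^{-2}$. Moreover
\begin{align}\label{eq:localL2}
\sup_{m\in\Zodd,\,K_0\in\R^d}\ \int_{|K-K_0|\le1}\norm{(M-M_0)(m,K)}^2\der K=o(1).
\end{align}
\end{lemma}

\begin{proof}
The symbol $M_0$ vanishes for $m\neq\pm1$. It is $O(\eta^2)$ when $(\xi,\varpi)$ is outside a fixed neighbourhood of $\pm((0,k_0),\omega_0)$. In particular we only have to consider $|\varpi|\le R$. For $|\xi|\ge R'$ with $R'$ large, $\cP^{-1}$ and $\cR$ are $O(1)$. For $|\xi|\le R'$ the index $m$ is bounded by \eqref{eq:lines}, and $(\xi,\varpi)$ is within $O(\eta)$ of the compact set
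\begin{align*}
\Gamma=\{|\xi|\le R',\ |\varpi|\le R+1,\ \varpi-c_0\xi_z\in\Omega_0\Zodd\}.
\end{align*}
Let $\Gamma_0\subseteq\Gamma$ be the set where the operator $\cP$ of $\mat_0$ is not invertible. Outside any fixed neighbourhood of $\Gamma_0$, compactness gives $\cP^{-1},\cR=O(1)$, and hence $M=O(\eta^2)$. By complex conjugation it remains to consider points of $\Gamma_0$ with $\varpi\ge0$.

\emph{Part 1: the point $((0,k_0),\omega_0)$.} Near this point $m=1$ and $\eta\langle K\rangle$ is small. By perturbation theory for a simple eigenvalue, $\varpi^2\epsilon-\cB$ has an eigenvalue $\tilde q=q(\varpi)+\delta\eta^2q_1+O(\eta^3\langle K\rangle)$, and
\begin{align*}
\norm{\cP^{-1}}\lesssim\frac1{||\xi|^2-\tilde q|},\qquad\cR=\frac{\varpi^2\Pi}{|\xi|^2-\tilde q}+O(1).
\end{align*}
Here $\Pi$ is the spectral projection if $d=1$, and the orthogonal projection onto $\xi^\perp$ if $d=3$. In both cases $\varpi^2\Pi$ differs from the symbol of $\iota\jmath$ by $O(\eta\langle K\rangle)$. By \eqref{eq:parameters},
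\begin{align*}
\varpi-\omega_0=\eta c_0K_z+\eta^2(\lambda_0-\lambda-\sigma K_z)/q'(\omega_0),
\end{align*}
and Taylor's formula gives $|\xi|^2-\tilde q=\eta^2p_{\lambda,\sigma}(K)+O(\eta^3\langle K\rangle^3)$. In a sufficiently small fixed neighbourhood we conclude that $||\xi|^2-\tilde q|\gtrsim\eta^2\langle K\rangle^2$ and $M-M_0=O(\eta)$.

\emph{Part 2: the other points.} For $d=1$ there are none, by (A4). Let $d=3$. By (A3), and since $(0,0)\notin\Gamma$, they satisfy $\varpi=\omega_0$, $|\xi|=k_0$ and
\begin{align*}
\xi_z-k_0=(1-m)\Omega_0/c_0,\qquad m\neq1.
\end{align*}
Under (A3b) we have $\Omega_0>c_0k_0$, so $|\xi_z-k_0|>2k_0$, and again there are none. Under (A3a) they may form finitely many circles. In this case $\delta>0$, so $\Im(\varpi^2\epsilon)\gtrsim\eta^2$ for $\varpi$ near $\omega_0$. This proves the bound $O(\eta^{-2})$. Moreover $\Re\cP=|\xi|^2-\Re q(m\Omega+c\xi_z)+O(\eta^2)$. Near the circles the $\xi_z$-derivative of the main term is close to $2(\xi_z-k_0)\neq0$. Hence, within a unit ball in $K$, the set $\{|\cP|\le\eta^{3/2}\}$ has measure $O(\eta^{1/2})$. We have $M=O(1)$ on this set and $M=O(\eta^{1/2})$ off it. This proves \eqref{eq:localL2}.
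\end{proof}

Thus $M$, $\partial_tM$ and $M_0$ are uniformly bounded from $\cZ^s$ to $\cX$. Because of the resonant circles, $M-M_0$ need not be small in norm. It is small, however, on products that contain the envelope.

\begin{corollary}\label{cor:low}
For $\norm v_\cX\le1$ we have $\norm{(M-M_0)N_\eta(\iota A+v)}_\cX\lesssim\norm v_\cX^3+o(1)$.
\end{corollary}

\begin{proof}
The term $N_\eta(v)$ contributes $O(\norm v_\cX^3)$. Every other term is an $\sn$-integral of products $A_*f$, where $A_*$ is a translate of $A$ or $\bar A$ and $\norm f_s\lesssim1$. So it suffices to show $\norm{(M-M_0)(A_*f)}_\cX=o(1)\norm f_s$, uniformly over the translates. Since $M-M_0$ is uniformly bounded, we may approximate $A$ in $H^s$ and assume that $\hat A$ is bounded and supported in a ball of some radius $\rho$. Then
\begin{align*}
\norm{\widehat{A_*f}(m,K)}_{Y^0}^2\lesssim\int_{|K'-K|\le\rho}\norm{\hat f(m,K')}_{Y^0}^2\der K'.
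\end{align*}
Multiply by $\langle(m,K)\rangle^{2s}\norm{(M-M_0)(m,K)}^2$ and sum and integrate over $(m,K)$. The claim follows from Fubini's theorem and \eqref{eq:localL2}.
\end{proof}

\subsection{High frequencies}
For $|\varpi|>R$ the operators $\cP$ and $\cC-\varpi^2\epsilon$ are invertible by \eqref{eq:damping}, but $\cR$ loses one derivative. We recover it by freezing coefficients in an energy estimate, as for symmetric hyperbolic systems \cite{Kato}. Damping was used to solve fully nonlinear time-periodic problems in \cite{Rabinowitz}.

Put $G=\one_{|\varpi|>R}\,\ii\varpi^{-1}\cR$, so that $\eta^2\cR=M+\eta^2G\partial_t$. If $w=Gf$, then $(\cC-\varpi^2\epsilon)\hat w=\ii\varpi\hat f$. We test this with $\hat w$. The imaginary part and the real part, together with $|\varpi|\lesssim\langle(m,K)\rangle$, give
\begin{align}\label{eq:G}
\gamma_0\norm w_0^2\le-\langle f,w\rangle_0,\qquad\norm w_\cX\lesssim\norm w_s+\norm f_{s-1}.
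\end{align}
In particular $G$ is bounded on each $\cZ^j$, and from $\cZ^s$ to $\cX$.

\begin{lemma}\label{lem:high}
Let $u$ range over a bounded subset of $\cX$ and let $\eta$ be small. For every $f\in\cZ^s$ the equation
\begin{align*}
w=\eta^2G\bigl(hS(u)\partial_tw+f\bigr)
\end{align*}
has a unique solution $w\in\cX$, and $\norm w_\cX\lesssim\eta^2\norm f_s$.
\end{lemma}

\begin{proof}
Write $S=hS(u)$. Since $S$ is symmetric and $\partial_t$ is a constant vector field,
\begin{align}\label{eq:symm}
|\langle S\partial_tv,v\rangle_0|=\tfrac12|\langle(\partial_tS)v,v\rangle_0|\lesssim\norm v_0^2\qquad\text{whenever }\norm v_1<\infty.
\end{align}
Together with \eqref{eq:G} this proves uniqueness.

Let $P_n$ be the Fourier projection onto $|(m,K)|\le n$. For $\vartheta\in[0,1]$ and $f_n\in P_n\cZ^s$ consider the equation
\begin{align}\label{eq:trunc}
f_*-\vartheta\eta^2P_nS\partial_tGf_*=f_n
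\end{align}
for $f_*\in P_n\cZ^s$. Its left side is a bounded operator on this space. Let $f_*$ be a solution and $w=\eta^2Gf_*$. For $|I|\le s$ the commutator satisfies $\norm{[\partial^I,S]\partial_tw}_0\lesssim\norm w_\cX$ by \eqref{eq:product}, because $h$ does not depend on $(X,\theta)$. Applying \eqref{eq:G} and \eqref{eq:symm} to $\partial^Iw$ we get
\begin{align*}
\norm w_s^2\lesssim\eta^2\bigl(\norm w_\cX+\norm{f_n}_s\bigr)\norm w_\cX,\qquad
\norm w_\cX\lesssim\norm w_s+\eta^2\bigl(\norm w_\cX+\norm{f_n}_s\bigr).
\end{align*}
Hence $\norm w_\cX\lesssim\eta^2\norm{f_n}_s$ for small $\eta$, uniformly in $n$ and $\vartheta$. Inserting this into \eqref{eq:trunc} gives $\norm{f_*}_s\le C_n\norm{f_n}_s$. By the method of continuity, \eqref{eq:trunc} is solvable for $\vartheta=1$. We take $f_n=P_nf$. The corresponding functions $w$ are bounded in $\cX$, and any weak limit point as $n\to\infty$ is the desired solution.
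\end{proof}

\section{Existence of profiles}\label{sec:existence}

\begin{theorem}\label{thm:profile}
For every sufficiently small $\rho>0$ there is $\eta_\rho>0$ with the following property. For $0<\eta<\eta_\rho$ and $\mat$ as in \eqref{eq:ball}, there are $\lambda,\sigma$ and a solution $u\in\cX$ of \eqref{eq:profile} with $\norm{u-\iota A}_\cX+|\lambda|+|\sigma|\lesssim\rho$.
\end{theorem}

\begin{proof}
For $\Phi=(\phi,\lambda,\sigma)$ near $0$ in $\cA^s\times\R^2$ define the smooth map
\begin{align*}
F(\Phi)=A+\phi-p_{\lambda,\sigma}^{-1}\cN(A+\phi)\in\cA^s.
\end{align*}
We have $F(0)=0$ and $F'(0)\Phi=p_{0,0}^{-1}(\cL\phi+\lambda A-\ii\sigma\partial_ZA)$. By \eqref{eq:onto} and elliptic regularity $F'(0)$ is onto, so it has a bounded right inverse $\mathcal J$. Consider the set
\begin{align*}
\mathcal U=\{(\Phi,v,w):\norm\Phi\le\rho,\ \norm v_\cX\le\rho^2,\ \norm w_\cX\le\rho^2\}.
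\end{align*}
For $(\Phi,v,w)\in\mathcal U$ put $u=\iota(A+\phi)+v+w$ and define $(\tilde\Phi,\tilde v,\tilde w)$ by
\begin{align*}
\tilde\Phi&=\mathcal J\bigl(F'(0)\Phi-A-\phi+p_{\lambda,\sigma}^{-1}\jmath N_\eta(u)\bigr),\\
\tilde v&=(M-M_0)N_\eta(u),\\
\tilde w&=\eta^2G\bigl(hS(u)\partial_t\tilde w+hS(u)\partial_tMN_\eta(u)+h\tilde N(u)\bigr).
\end{align*}
All operators are taken with the parameters $\lambda,\sigma$ contained in $\Phi$. The last equation is solved by Lemma~\ref{lem:high}, which gives $\norm{\tilde w}_\cX\lesssim\eta^2$. Corollary~\ref{cor:low} gives $\norm{\tilde v}_\cX\lesssim\rho^3+o(1)$. By \eqref{eq:jN} the argument of $\mathcal J$ equals
\begin{align*}
F'(0)\Phi-F(\Phi)+p_{\lambda,\sigma}^{-1}\jmath\bigl(N_\eta(u)-N_0(\iota(A+\phi))\bigr).
\end{align*}
Since $p_{\lambda,\sigma}^{-1}$ gains two derivatives, \eqref{eq:NN0} yields $\norm{\tilde\Phi}\lesssim\rho^2+\eta$. So $\mathcal U$ is mapped into itself if first $\rho$ and then $\eta$ are small.

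In the weak topology $\mathcal U$ is convex, compact and metrizable. We check that the map is weakly sequentially continuous for fixed $\eta$. Along a weakly convergent sequence the parameters $\lambda,\sigma$ converge, and the functions $u$ are bounded and converge locally uniformly (in $r>0$ if $d=1$). Hence $N_\eta(u)$, $S(u)$ and $\tilde N(u)$ converge boundedly and pointwise, and therefore weakly. The symbols of $M$, $M_0$, $G$ and $p_{\lambda,\sigma}^{-1}$ are bounded and converge almost everywhere, since $\{|\varpi|=R\}$ is a null set. So these multipliers and their adjoints converge strongly. This gives weak convergence of $\tilde\Phi$ and $\tilde v$. Every weak limit point of the $\tilde w$ solves the limit equation, whose solution is unique. So $\tilde w$ converges as well.

By the Schauder--Tychonoff theorem there is a fixed point. Applying $F'(0)$ to the first equation gives $\iota(A+\phi)=M_0N_\eta(u)$. With the second equation we get $u-w=MN_\eta(u)$. By \eqref{eq:dN} the third equation then reads $w=\eta^2G\partial_tN_\eta(u)$. The sum of the last two identities is \eqref{eq:profile}.
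\end{proof}

\section{Regularity and decay}\label{sec:decay}

Fix $\eta$ and a solution $u$ from Theorem~\ref{thm:profile}. Define $\bfE$ by the ansatz and $\bfD$ by \eqref{eq:material}. In this section norms are taken over $\R^3\times(0,T)$ in the physical variables, $\norm\cdot$ is the $L^2$-norm, and constants may depend on $\eta$. For small $\gamma'>0$ and $n\ge1$ we use the bounded weights
\begin{align*}
\varphi=\frac{\gamma'\langle\bfx-ct\bfe_3\rangle}{1+\langle\bfx-ct\bfe_3\rangle/n}.
\end{align*}
Their first and second derivatives are $O(\gamma')$, uniformly in $n$.

\begin{lemma}\label{lem:decay}
If $\gamma'$ is small, then $\norm{\ee^\varphi\bfE}_{H^1}$ is bounded uniformly in $n$.
\end{lemma}

\begin{proof}
We have $\bfE\in H^2$; for $d=1$ this follows from $\Delta\bfE=\partial_t^2\bfD\in L^2$. Equation \eqref{eq:profile} says that
\begin{align}\label{eq:PQ}
\cP\bfE=\cQ\,hN(\bfE),\qquad\cP=-\Delta+(1+g)\partial_t^2+\chi'\ast\partial_t.
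\end{align}
Every $\bfF\in H^2$ of the form of the ansatz satisfies $\norm\bfF_{H^1}\lesssim\norm{\cP\bfF}$. Indeed, Lemma~\ref{lem:low} and \eqref{eq:damping} control $\bfF$ and $\partial_t\bfF$, and testing with $\bfF$ then controls $\nabla\bfF$. A delay by $\tau$ changes $\ee^\varphi$ by a factor $\ee^{O(\gamma'|\tau|)}$, and $\chi'$ has an exponential moment. Therefore $\norm{[\cP,\ee^\varphi]\bfE}\lesssim\gamma'\norm{\ee^\varphi\bfE}_{H^1}$.

For $d=3$ the function $\epsilon^{-1}-(1+g)^{-1}$ is holomorphic and $O(\langle\varpi\rangle^{-1})$ in a strip around $\R$. So $\epsilon^{-1}$ acts by convolution with a measure that has an exponential moment. For small $\gamma'$ we obtain
\begin{align}\label{eq:weighted}
\norm{\ee^\varphi\bfE}_{H^1}\lesssim\norm{\ee^\varphi\partial^2N(\bfE)},
\end{align}
where $\partial^2$ stands for all second derivatives if $d=3$ and for $\partial_t^2$ if $d=1$.

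Each term of $\partial^2N(\bfE)$ is an $\sn$-integral of three delayed factors, and at least one of them is an undifferentiated $\bfE$. The other two are bounded and tend to zero as $|\bfx-ct\bfe_3|\to\infty$, because $u\in\cX$. The contribution of $|\tau|>L$ to the right side of \eqref{eq:weighted} is an arbitrarily small multiple of $\norm{\ee^\varphi\bfE}$ if $L$ is large. The same holds for the contribution of $|\tau|\le L$, $|\bfx-ct\bfe_3|>L'$ if $L'$ is then chosen large. The rest is bounded uniformly in $n$. We absorb the small terms into the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:profile} with $\rho=\rho(\eta)\to0$ sufficiently slowly. Since $\cX\subseteq L^\infty$, this gives the asymptotics of $\bfE$, $c$ and $\omega$.

The profiles of $\bfE$ and $\bfD$ lie in $\cZ^s$, and \eqref{eq:second} holds. As $\varpi\neq0$ almost everywhere, we can define $\bfB=\bfH$ on the Fourier side by $\bfB_t=-\nabla\times\bfE$. For almost every $(m,K)$,
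\begin{align*}
\norm{\hat\bfB}_{Y^0}^2=\varpi^{-2}\langle\cC\hat\bfE,\hat\bfE\rangle=\langle\hat\bfD,\hat\bfE\rangle,
\end{align*}
so $\bfB$ has the stated regularity too. The time derivatives of $\nabla\times\bfH-\bfD_t$, $\nabla\cdot\bfB$ and $\nabla\cdot\bfD_t$ vanish. Using again that $\varpi\ne0$ almost everywhere, we obtain \eqref{eq:maxwell}.

By Lemma~\ref{lem:decay} and \eqref{eq:material}, the norms $\norm{\ee^\varphi\bfD}$ and $\norm{\ee^\varphi\bfD_t}$ are bounded in $n$. Since $|\varpi-c\xi_z|\ge|\Omega|$, every field with the periodicity of Definition~\ref{def:breather} satisfies $\norm\bfF\lesssim\norm{\bfF_t}+\norm{\nabla\times\bfF}+\norm{\nabla\cdot\bfF}$. For $\bfF=\ee^\varphi\bfB$ and small $\gamma'$ this bounds $\norm{\ee^\varphi\bfB}$ by means of \eqref{eq:maxwell}. Letting $n\to\infty$ proves exponential localization.
\end{proof}

\section{Verification of the examples}\label{sec:examples}

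Let $f$ be a rational function that vanishes at infinity, has no poles in $\Im\omega\ge0$, and satisfies $f(-\bar\omega)=\overline{f(\omega)}$. By partial fractions it is the transform of a kernel in $\cK^1$ for small $\gamma$. Both examples use $\hat\chi_1=(1-\ii\omega)^{-1}$, i.e.\ $\chi_1=\ee^{-\tau}\one_{\tau>0}$, and
\begin{align*}
\Xi(\omega)=\Bigl(1-\ii\omega-\frac{\omega^2}{\omega_0^2-\omega^2}\Bigr)^{-1}.
\end{align*}
The function $-1/(\omega\Xi)=\ii-\omega^{-1}+\omega/(\omega_0^2-\omega^2)$ has imaginary part at least $1$ in $\Im\omega\ge0$, and $\Xi(0)=1$. So $\Xi$ has no poles there, and $\Im(\omega\Xi)>0$ for $\Im\omega>0$. On the real axis,
\begin{align*}
\Im\Xi=\omega|\Xi|^2,\qquad\Xi(\omega_0)=0,\qquad\Xi'(\omega_0)=2/\omega_0,\qquad\omega\Xi\to\ii\ \text{ as }|\omega|\to\infty.
\end{align*}
Thus $\Xi$ describes absorption at all positive frequencies except $\omega_0$.

\begin{proof}[Proof of Theorem~\ref{thm:bullet}]
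For small $\vartheta>0$ let $\mat_0$ have the permittivity
\begin{align*}
\epsilon(\omega)=1+\vartheta\Xi+\sum_j\frac{f_j}{d_j(\omega)},\qquad d_j(\omega)=\omega_j^2-\omega^2(1+\vartheta\Xi).
\end{align*}
A zero of $d_j$ satisfies $\omega(1+\vartheta\Xi)=\omega_j^2/\omega$. For $\Im\omega>0$ the imaginary parts of the two sides have opposite signs. A real zero would have to be $0$ or $\pm\omega_0$, and these are not zeros. So $\epsilon-1$ is the transform of an admissible kernel. On $\R$,
\begin{align*}
\Im\epsilon=\vartheta\omega|\Xi|^2\Bigl(1+\sum_jf_j\omega^2|d_j|^{-2}\Bigr).
\end{align*}
This gives (A1) and, with $\epsilon(0)>0$, the conditions on $\epsilon$ in (A3). It also shows that $q'(\omega_0)$ is real and $\Im q''(\omega_0)>0$.

Away from the poles of $\epsilon_S$ we have $\epsilon=\epsilon_S+O(\vartheta)$ locally uniformly with all derivatives. Since $\epsilon_S'(\omega_0)>0$, we get $q'(\omega_0)>2k_0^2/\omega_0$, i.e.\ $\Omega_0>0$, and (A2) holds. Furthermore
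\begin{align*}
c_0=\frac1{k'(\omega_0)}+O(\vartheta),\qquad a=-\frac{kk''}{(k')^2}(\omega_0)+O(\vartheta),
\end{align*}
so $\Re a>0$ and $\alpha=O(\vartheta)$. For the nonlinearity in the theorem we have $b_1=2b_2$ and $b=3\omega_0^2\bigl(1-\beta_n(1-\ii\omega_0)^{-1}\bigr)$. The choice $\beta_n=\sqrt\vartheta$ gives (A3a) for small $\vartheta$. If $k'(\omega_0)>2k(\omega_0)/\omega_0$, the choice $\beta_n=0$ gives (A3b). We apply Theorem~\ref{thm:main} along a sequence $\vartheta\to0$, each time with $\eta$ so small that $\delta\eta^2\to0$. Under (A3a) we have $\delta>0$, so the resulting linear kernels are absorbing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Normalize $\int\psi^2r\der r=1$. We look for $\mat_0$ with permittivity
\begin{align*}
\epsilon(r,\omega)=1+g(r)+\vartheta\Xi(\omega)+\frac{\vartheta_1+\vartheta_2\one_{r<r_0}}{1-\ii\omega}.
\end{align*}

\emph{Part 1: choice of $\vartheta$.} Let $\vartheta_1=\vartheta_2=0$ and $\vartheta>0$. At $\omega_0$ the permittivity is $1+g$, and $k_0^2$ is a simple eigenvalue of a self-adjoint Sturm--Liouville operator outside its essential spectrum. The parameter $\vartheta$ adds $\vartheta\omega^2\Xi$ to $q(\omega)$. Hence $\Im q''(\omega_0)>0$ and
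\begin{align*}
q'(\omega_0)=2\omega_0[1+g]+2\omega_0\vartheta>2k_0^2/\omega_0,
\end{align*}
where we used $\omega_0^2[1+g]=k_0^2+\langle\cB\psi,\psi\rangle$. So (A2) holds. The number $b=3\omega_0^2\int h\psi^4r\der r$ is real and nonzero, and $a\notin\R$. Therefore $b/a\notin\R$ and $\ell\ne0$. The number $a(1+\ii\ell)^2$ is a nonzero real multiple of $(1+\ii\ell)/(2+\ii\ell)$, so it is not real.

The line $\omega-c_0k=m\Omega_0$ meets $\omega=\omega_0$ at $k_m=mk_0+(1-m)\omega_0/c_0$. For odd $m\neq1$ this is a nonconstant affine function of $\vartheta$. Excluding countably many values, we fix an arbitrarily small $\vartheta>0$ such that, for all odd $m\ne1$, the number $k_m^2$ is neither $\omega_0^2(1+g_\infty)$ nor an eigenvalue of $\omega_0^2(1+g)-\cB$.

\emph{Part 2: choice of $\vartheta_1,\vartheta_2$.} At $(\omega,\vartheta_1,\vartheta_2)=(\omega_0,0,0)$ we have $\Im q=\partial_\omega\Im q=0$, $\partial_\omega^2\Im q>0$, and
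\begin{align*}
\partial_{\vartheta_2}\Im q=\frac{\omega_0^3}{1+\omega_0^2}\int_0^{r_0}\psi^2r\der r>0.
\end{align*}
By the implicit function theorem, the equations $\Im q=\partial_\omega\Im q=0$ determine $\vartheta_2$ and a frequency $\omega_*$ as functions of small $\vartheta_1>0$. Put $k_*=\sqrt{q(\omega_*)}$. As $\vartheta_1\to0$ we have $(k_*,\omega_*,\vartheta_2)\to(k_0,\omega_0,0)$. So for small $\vartheta_1$, (A1), (A2) and the conditions on $a,b$ in (A4) hold for the mode $(k_*,\omega_*)$.

\emph{Part 3: invertibility.} By conjugation we may assume $\omega\ge0$. If $\omega=0$, then $k\ne0$ on the lines in (A4), and $\cP=\cB+k^2$ is invertible. If $\omega>0$, then $\varkappa^2\coloneqq\omega^2\epsilon(\infty,\omega)-k^2$ has positive imaginary part. So $\cP$, a relatively compact perturbation of $\cB-\varkappa^2$, is Fredholm of index zero.

Suppose that along a sequence $\vartheta_1\to0$ there are points $(k,\omega)\neq(k_*,\omega_*)$ on these lines with $\omega>0$, and functions $w\neq0$ with $\cP w=0$. The imaginary part of $\langle\cP w,w\rangle=0$ gives $\vartheta(1+\omega^2)|\Xi(\omega)|^2\le|\vartheta_2|$, which forces $\omega\to\omega_0$. The real part shows that $k$ is bounded. Along a subsequence the index $m$ of the line is constant and $k\to k_m$.

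If $m=1$, then eventually $k^2=q(\omega)$. On this line, however, $k^2-q(\omega)=(a+o(1))(k-k_*)^2\neq0$, a contradiction. Let $m\neq1$. For $r>r_0$ the function $w$ is a multiple of the Hankel function $H_1^{(1)}(\varkappa r)$, with $\varkappa$ in the first quadrant. By the choice of $\vartheta$, $\varkappa$ converges to a number $\varkappa_m\ne0$ which is real or purely imaginary. The solution of the differential equation that is regular at $r=0$ depends continuously on the coefficients. So the regular solution of the real equation $\cB w+k_m^2w=\omega_0^2(1+g)w$ is a multiple of $H_1^{(1)}(\varkappa_mr)$ for $r>r_0$. For imaginary $\varkappa_m$ this makes $k_m^2$ an eigenvalue, which was excluded. For real $\varkappa_m$ it is impossible, because $H^{(1)}_1$ is not a multiple of a real function.

Hence (A4) holds for small $\vartheta_1$, and Theorem~\ref{thm:main} applies. The numbers $\vartheta,\vartheta_1,\vartheta_2$ and $\delta\eta^2$ can be made arbitrarily small.
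\end{proof}

\section{Nonexistence in transparent surroundings}\label{sec:non}

We first show that the field vanishes outside the fibre. Then we continue this inwards, one layer at a time. As in Lemma~\ref{lem:decay}, the quasilinear term is harmless because two derivatives of a cubic expression leave one factor undifferentiated.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\emph{Part 1: the exterior.} With $\Omega=2\pi/T$ and $\zeta=z-ct$ we write $\bfE=\sum_{m\neq0}\bfE_m(x,y,\zeta)\ee^{-\ii m\Omega t}$. Let $\hat\bfE_m(x,y,k)$ be the Fourier transform in $\zeta$. Outside the fibre $\nabla\cdot\bfE=0$. So for almost every $k$, the function $\hat\bfE_m(\cdot,k)$ is an $L^2$-solution of
\begin{align*}
\Delta_{x,y}\hat\bfE_m+\bigl(\epsilon_{\mathrm{ext}}(m\Omega+ck)^2-k^2\bigr)\hat\bfE_m=0\quad\text{in }\R^2\setminus\overline{\Sigma_1}.
\end{align*}
For $k$ near $0$ the coefficient is positive. By Rellich's lemma \cite{Rellich}, an $L^2$-solution of the Helmholtz equation with positive coefficient in a connected exterior domain vanishes. Let $\phi\in C_c^\infty(\R^2\setminus\overline{\Sigma_1})$ and $f(\zeta)=\int\bfE_m\phi\der(x,y)$. Then $\hat f$ vanishes on an interval. Since $f$ and $\ee^{\gamma'\zeta}f$ lie in $L^2$, $\hat f$ is the $L^2$-boundary value of a function holomorphic in a strip adjacent to $\R$. By Morera's theorem this function extends by zero across the interval, so $f=0$. Thus $\bfE=0$ outside $\Sigma_1\times\R$.

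We now assume that $\bfE=0$ outside $\Sigma_j\times\R$ and prove the same for $j+1$. Let $g,\chi,\epsilon,h,N$ belong to the $j$-th layer.

\emph{Part 2: the interface.} By \eqref{eq:maxwell}, the tangential part of $\bfE$ and the normal part of $\bfD$ do not jump across $\partial\Sigma_j\times\R$. (For the first statement, mollify Faraday's law in time and use $\bfB\in L^2$.) So at almost every point of the interface the inner trace $e(t)$ of $\bfE$ is normal for all $t$. By \eqref{eq:material} and \eqref{eq:N} the trace of $\bfD$ is then normal too, and hence zero:
\begin{align*}
(1+g)e+\chi\ast e=-hN(e).
\end{align*}
Since $\epsilon$ has no zeros in $\Im\omega\ge0$, the Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS} shows that the operator on the left is inverted by convolution with a finite measure on $[0,\infty)$. Hence the continuous function $e^*(t)=\sup_{t'\le t}|e(t')|$ satisfies $e^*\le C(e^*)^3$. In the layer $\bfE$ is Lipschitz and square integrable over a period, so it tends to zero as $|\zeta|\to\infty$. As $c\ne0$, we get $e^*(t)\to0$ for $t\to-\infty$, and therefore $e^*\equiv0$.

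Consequently $\bfE$ is Lipschitz across the interface. The first derivatives of $N(\bfE)$ vanish there, so $N(\bfE)$ is of class $W^{2,\infty}$ across it. Outside $\overline{\Sigma_{j+1}}\times\R$ the fields solve Maxwell's equations for the homogeneous material of the $j$-th layer. From \eqref{eq:second} and $\nabla\cdot\bfD=0$ we obtain there, as in \eqref{eq:PQ},
\begin{align}\label{eq:layer}
-\Delta\bfE+\partial_t^2\bigl((1+g)\bfE+\chi\ast\bfE\bigr)=\bfF\coloneqq\bigl(-\partial_t^2+\epsilon^{-1}\nabla\nabla\cdot\bigr)hN(\bfE).
\end{align}

\emph{Part 3: the layer.} By convexity, $\R^2\setminus\overline{\Sigma_{j+1}}$ is a union of open half-planes. After a rigid motion we may consider $\{x>0\}$. Let $|\cdot|_*$ be the $L^2$-norm with respect to $(y,z,t)\in\R^2\times(0,T)$. Delays are isometries for this norm, and $\epsilon^{-1}$ is a bounded multiplier. Each term of $\partial^2N(\bfE)$ contains an undifferentiated factor $\bfE$, and the other factors are bounded. Therefore
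\begin{align}\label{eq:FE}
|\bfF(x)|_*\le C|\bfE(x)|_*\quad\text{for almost all }x>0.
\end{align}

We use a simple case of Tr\`eves' inequality \cite{Treves}. For compactly supported $f\in H^1(\R)$, $\varkappa\in\C$ and $\lambda>0$,
\begin{align*}
\norm{\ee^{\lambda x^2/2}(f'-\varkappa f)}_{L^2}^2\ge\lambda\norm{\ee^{\lambda x^2/2}f}_{L^2}^2.
\end{align*}
Indeed, with $f_1=\ee^{\lambda x^2/2-\ii x\Im\varkappa}f$ the left side equals $\norm{f_1'}^2+\norm{(\lambda x+\Re\varkappa)f_1}^2+\lambda\norm{f_1}^2$. Applying this with $\varkappa$ and $-\varkappa$ gives, for compactly supported $f\in H^2(\R)$,
\begin{align}\label{eq:carleman}
\lambda\norm{\ee^{\lambda x^2/2}f}_{L^2}\le\norm{\ee^{\lambda x^2/2}(f''-\varkappa^2f)}_{L^2}\qquad\text{for every }\varkappa\in\C.
\end{align}
After a Fourier transform in $(y,\zeta,t)$, the left side of \eqref{eq:layer} becomes $-\hat\bfE''+\varkappa^2\hat\bfE$, where $\varkappa$ depends on the frequencies but not on $x$. Let $x_0>0$, and let $\phi(x)$ be smooth with $\phi=0$ for $x\le x_0/2$ and $\phi=1$ for $x\ge x_0$. Since $\bfE$ vanishes for large $x$, we can apply \eqref{eq:carleman} to $\phi\hat\bfE$. Plancherel's theorem, \eqref{eq:FE} and $\bfE,\partial_x\bfE\in L^2$ give
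\begin{align*}
\lambda\norm{\ee^{\lambda x^2/2}\phi\bfE}_{L^2}\le C\norm{\ee^{\lambda x^2/2}\phi\bfE}_{L^2}+C_{x_0}\ee^{\lambda x_0^2/2}.
\end{align*}
Letting $\lambda\to\infty$ shows $\bfE=0$ for $x>x_0$. As $x_0$ and the half-plane were arbitrary, $\bfE=0$ outside $\Sigma_{j+1}\times\R$.

After $n$ steps we have $\bfE=\bfD=0$. Then $\bfB$ is independent of $t$, hence $cT$-periodic in $z$. Being square integrable, it vanishes.
\end{proof}

\end{document}
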